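\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sy}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{The Sample Size Needed for a Unimodal Likelihood\\
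in Linear Gaussian Covariance Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the likelihood of a $p$-dimensional Gaussian model whose covariance matrix depends linearly on $r$ parameters. Zwiernik, Uhler and Richards proved that, once the sample size $n$ is of order $p^2$, the global maximum is likely to lie in a region where the log-likelihood is concave. We prove that if $n$ exceeds an absolute constant times $\min\{r,(p^3r)^{1/4}\}$, then with probability $1-e^{-cn}$ the maximum is attained and is the only critical point in the entire parameter space. Hill-climbing then finds it from every starting point. No condition is placed on the model or on its true parameter, and for a known mean $n$ may be smaller than $p$. The threshold is optimal up to a constant factor for all $p$ and $r$. In particular, order $p$ observations suffice for Brownian motion trees and for correlation matrices, whereas the worst linear model needs order $p^{5/4}$, both for unimodality and for the maximum to lie in the region of concavity.
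\end{abstract}

\section{Introduction}

Many covariance structures used in statistics are described by linear equations. Toeplitz matrices, correlation matrices, matrices with prescribed zeros \cite{CDR} and the Brownian motion tree models of phylogenetics \cite{Fel} are all of this kind. The general class goes back to Anderson \cite{And70,And73}. Its likelihood can have several local maxima, and yet it is normally maximized by local methods. In this paper we determine how many observations are needed to justify this practice.

Let $\Sy^p$ be the space of symmetric $p\times p$ matrices with inner product $\ip AB=\tr(AB)$, and let $\Sy^p_{\succ0}$ be the positive definite cone. A \emph{linear Gaussian covariance model} with $r\ge1$ parameters is a nonempty set
\[
\cM=(G_0+L)\cap\Sy^p_{\succ0},
\]
where $G_0\in\Sy^p$ and $L\subseteq\Sy^p$ is a linear subspace of dimension $r$. The data are Gaussian with covariance matrix $\Sigma_*\in\cM$, and the sample covariance matrix is $S=aW/n$, where $W$ has the Wishart distribution $\mathcal W_p(n,\Sigma_*)$. We allow two normalizations:
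\begin{equation}\label{eq:a}
a=1\ \text{ and }\ n\ge1,\qquad\text{or}\qquad a=\frac n{n+1}\ \text{ and }\ n\ge p.
\end{equation}
The first covers $n$ observations with known mean, and the restricted likelihood of $n+1$ observations with unknown mean. The second covers the ordinary likelihood of $n+1$ observations with unknown mean, which is the setting of \cite{ZUR}. Apart from an additive constant, the log-likelihood is a negative multiple of
\[
F(\Sigma)=\log\det\Sigma+\tr(S\Sigma^{-1}).
\]
A maximum likelihood estimator (MLE) $\hS$ is a global minimizer of $F$ on $\cM$. We call the likelihood \emph{unimodal} if the sublevel sets of $F$ in $\cM$ are compact and $F$ has exactly one critical point on $\cM$. This point is then the MLE.

Zwiernik, Uhler and Richards \cite{ZUR} observed that $F$ is strictly convex on
\[
\Delta_{2S}=\{\Sigma\in\cM:\Sigma\prec2S\},
\]
and showed that $\Sigma_*\in\Delta_{2S}$ with probability tending to one if $n/p\to\gamma>6+4\sqrt2$. Their main theorem on the MLE \cite[Theorem~3.7]{ZUR} is a lower bound on $\P(\hS\in\Delta_{2S})$. It tends to one at rate $1/n$, and because it contains a term of order $p^4/n^2$ it is informative only when $n\gtrsim p^2$. Their guarantee for the least squares starting point \cite[Theorem~3.10]{ZUR} requires $n\gtrsim\kappa^2p^2$, where $\kappa$ is the condition number of $\Sigma_*$. They argued that the problem is effectively convex already for $n\simeq14p$, and proposed the study of the larger region on which the likelihood is unimodal.

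Much of the later work is algebraic, and counts or computes the complex critical points \cite{STZ,CMR}. Am\'endola and Zwiernik \cite{AZ} described exactly when the bivariate correlation model has several critical points. For Toeplitz models, Busbib and Wiesel \cite{BW} proved that the population likelihood has no spurious stationary point, and that gradient descent reaches the MLE when $S$ is close enough to $\Sigma_*$. Zwiernik \cite{Zw} obtained finite-sample rates $\sqrt{r/n}$ for convex substitutes for the MLE. General results on empirical landscapes, such as \cite{MBM}, assume a bounded parameter set and uniform control of derivatives, which are not available on $\cM$. We know of no guarantee for the global maximum in an arbitrary linear model that improves on the order $p^2$.

We show that the answer is governed by
\begin{equation}\label{eq:N}
N=N(p,r)=\min\{r,\ (p^3r)^{1/4}\}.
\end{equation}
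Thus $N=r$ for $r\le p$, while $p\le N\le p^{5/4}$ for $r\ge p$. In Section~\ref{sec:upper} we prove that for $n\ge CN$ the likelihood of every linear model is unimodal with probability at least $1-e^{-cn}$. If also $n\ge Cp$, the MLE lies in $\Delta_{2S}$. In Section~\ref{sec:lower} we construct models for which unimodality fails when $n\le cN$, and models for which the MLE lies outside $\Delta_{2S}$ when $p\le n\le cN$. Hence no rule of the form $n\simeq14p$ is valid for all linear models, although the constant $6+4\sqrt2$ is exactly right when $r=o(p)$. Section~\ref{sec:appl} treats algorithms and examples, and the probabilistic tools are collected in the appendix.

The exponent $5/4$ comes from a bias. After standardization, the term of order $p/n$ in the expansion of the MLE has mean zero, but a bias of order $(p/n)^2$ can occur in order $p$ eigendirections at once. Its Frobenius norm is then $p^{5/2}/n^2$, and a single linear constraint can transfer it to one eigenvalue. This accumulation of small biases is of the kind found by Neyman and Scott \cite{NS}.

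\section{Unimodality of the likelihood function}\label{sec:upper}

We write $\norm\cdot$ for the operator norm, $\norm\cdot_F$ for the Frobenius norm, and $\norm A_\Sigma=\norm{\Sigma^{-1/2}A\Sigma^{-1/2}}_F$. The letters $C$ and $c$ denote positive absolute constants whose values may change at each occurrence. The following is our main result.

\begin{thm}\label{thm:main}
Let $\cM$ be any linear Gaussian covariance model with $r$ parameters, and let $\Sigma_*\in\cM$. If $n\ge CN$ and $1\le t\le cn$, then with probability at least $1-2e^{-t}$ the likelihood is unimodal and
\begin{equation}\label{eq:rate}
\norm{\Sigma_*^{-1/2}\hS\,\Sigma_*^{-1/2}-I}\le C\Bigg(\sqrt{\frac{\min(r,p)+t}n}+\frac{N^2}{n^2}\Bigg).
\end{equation}
\end{thm}

The case $r\ge p$ is contained in Theorem~\ref{thm:large} and the case $r\le p$ in Theorem~\ref{thm:small}. The map $\Sigma\mapsto\Sigma_*^{-1/2}\Sigma\Sigma_*^{-1/2}$, applied to the model and to $S$, preserves linearity and $r$, and changes $F$ by a constant. For the rest of this section we therefore assume that
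\[
\Sigma_*=I,\qquad \cM=(I+L)\cap\Sy^p_{\succ0},\qquad S=\frac anXX^T,
\]
where $X$ is a $p\times n$ matrix of independent standard normal variables. Put $E=S-I$ and $E_0=XX^T/n-I$. Both normalizations in \eqref{eq:a} satisfy
\begin{equation}\label{eq:a2}
\tfrac12\le a\le1,\qquad (1-a)\sqrt p\le n^{-1/2}.
\end{equation}
Let $P$ and $Q$ be the orthogonal projections of $\Sy^p$ onto $L$ and $L^\perp$. With $K=\Sigma^{-1}$,
\begin{equation}\label{eq:der}
\nabla F(\Sigma)=K(\Sigma-S)K,\qquad \nabla^2F(\Sigma)[A,A]=2\ip S{KAKAK}-\tr(KAKA).
\end{equation}
In particular, $\Sigma\in\cM$ is a critical point if and only if $S=\Sigma+\Sigma\Lambda\Sigma$ for some $\Lambda\in L^\perp$.

\subsection{Sample sizes larger than the dimension}

We first give a deterministic condition under which a critical point is the only one. For $1\le k\le p$ let
\[
\mathcal V_k=\big\{QB/\norm{QB}_F:\ B\in\Sy^p,\ \rank B\le k,\ QB\ne0\big\},
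\]
and define a norm on $\Sy^p$ by
\begin{equation}\label{eq:nu}
\nu(A)=\max\Big\{\norm A,\ \max_{1\le k\le p}\ \sup_{V\in\mathcal V_k}\frac{|\ip AV|}{\sqrt k}\Big\},
\end{equation}
where an empty supremum is zero. Clearly $\norm A\le\nu(A)\le\norm A_F$. By Lemma~\ref{lem:nu}, on a Gaussian matrix $\nu$ has the same order as the operator norm.

\begin{lem}\label{lem:det}
Suppose that $S=\hS+\hS\Lambda\hS$, where $\hS\in\cM$, $\Lambda\in L^\perp$, $\norm{\hS-I}\le\frac1{15}$ and $\nu(\Lambda)\le\frac1{15}$. Then $\frac12\hS\prec S\prec2\hS$, and
\begin{equation}\label{eq:star}
\tfrac12\norm{\Sigma-\hS}_\Sigma^2\le\ip{\nabla F(\Sigma)}{\Sigma-\hS}\le\tfrac32\norm{\Sigma-\hS}_\Sigma^2\qquad\text{for all }\Sigma\in\cM.
\end{equation}
The likelihood is unimodal and $\hS$ is the MLE.
\end{lem}

\begin{proof}
Let $\eta=1/15$, $R=\hS^{1/2}$ and $\Lambda'=R\Lambda R$. Then $S=R(I+\Lambda')R$ and $\norm{\Lambda'}\le\eta(1+\eta)$, which gives the first claim. Write $\Sigma=R(I+J)R$, let $h_i>-1$ be the eigenvalues of $J$, and put
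\[
\rho^2=\norm{\Sigma-\hS}_\Sigma^2=\sum_i\frac{h_i^2}{(1+h_i)^2}.
\]
By \eqref{eq:der},
\[
\ip{\nabla F(\Sigma)}{\Sigma-\hS}=\rho^2-\ip{\Lambda'}{J(I+J)^{-2}}.
\]
Split $J=J_0+J_1$, where $J_0$ carries the eigenvalues $h_i\le1$ and $J_1$ the others. Then $\norm{J_0}_F\le2\rho$ and $k:=\rank J_1\le4\rho^2$. For all $h>-1$,
\[
\Big|\frac h{(1+h)^2}-h\,\mathbf 1_{\{h\le1\}}\Big|\le\frac{3h^2}{(1+h)^2},
\]
so $|\ip{\Lambda'}{J(I+J)^{-2}-J_0}|\le3\eta(1+\eta)\rho^2$.

Let $V=Q(RJ_0R)$. Then $\ip{\Lambda'}{J_0}=\ip\Lambda V$ and $\norm V_F\le2(1+\eta)\rho$. Since $RJR\in L$, we also have $V=-Q(RJ_1R)$, so $V$ is zero or a multiple of an element of $\mathcal V_k$. Therefore
\[
|\ip{\Lambda'}{J_0}|\le\nu(\Lambda)\sqrt k\,\norm V_F\le4\eta(1+\eta)\rho^2.
\]
As $7\eta(1+\eta)<1/2$, this proves \eqref{eq:star}, and so $\hS$ is the only critical point. Integrating \eqref{eq:star} along the segment from $\hS$ to $\Sigma$ gives
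\begin{equation}\label{eq:KL}
\frac12\sum_i\varphi\Big(\frac1{1+h_i}\Big)\le F(\Sigma)-F(\hS)\le\frac32\sum_i\varphi\Big(\frac1{1+h_i}\Big),\qquad\varphi(x):=x-1-\log x.
\end{equation}
Since $\varphi\ge0$ and $\varphi$ tends to infinity at $0$ and at $\infty$, the sublevel sets are compact.
\end{proof}

It remains to find such a critical point. With $\Sigma=I+H$, the likelihood equations read
\[
\Psi(H,\Lambda):=H+\Lambda+T(H,\Lambda)=E,\qquad H\in L,\quad\Lambda\in L^\perp,
\]
where $T(H,\Lambda)=H\Lambda+\Lambda H+H\Lambda H$. We solve them to third order in $E_0$. The error depends only on the smaller of the dimension and the codimension of the model. Put
\[
d=\min\Big\{r,\binom{p+1}2-r\Big\},\qquad\delta=\sqrt{\frac pn},\qquad\omega=\sqrt{\frac dn},\qquad\beta=\delta^3\omega=\frac{\sqrt{p^3d}}{n^2}.
\]
For a random variable $Z$, the notation $Z=O_*(b)$ means that $(\E|Z|^q)^{1/q}\le C_qb$ for every $q\ge1$, with $C_q$ depending only on $q$. By H\"older's inequality such bounds can be multiplied.

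\begin{lem}\label{lem:approx}
Let $n\ge p$. There are polynomial functions $\tilde H\in L$ and $\tilde\Lambda\in L^\perp$ of $X$ such that
\[
\nu(\tilde H)+\nu(\tilde\Lambda)=O_*(\delta),\qquad\norm{\Psi(\tilde H,\tilde\Lambda)-E_0}_F=O_*(\beta).
\]
\end{lem}

\begin{proof}
Write $\{A,B\}=AB+BA$. Set $H_1=PE_0$ and $\Lambda_1=QE_0$, and define recursively
\begin{gather*}
T_2=\{H_1,\Lambda_1\},\qquad T_3=\{H_1,\Lambda_2\}+\{H_2,\Lambda_1\}+H_1\Lambda_1H_1,\\
H_j=-P(T_j-\E T_j),\qquad\Lambda_j=-Q(T_j-\E T_j)\qquad(j=2,3).
\end{gather*}
Let $\tilde H=H_1+H_2+H_3$ and $\tilde\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$.

\emph{Fluctuations.} Let $\norm{Df}$ be the operator norm of the derivative of $f$ with respect to $X$, both spaces carrying the Frobenius norm. Lemmas~\ref{lem:pisier} and~\ref{lem:nu} show that, for a polynomial map $f$ into $\Sy^p$,
\begin{equation}\label{eq:transfer}
\norm{Df}=O_*(b)\quad\Longrightarrow\quad\nu(f-\E f)=O_*(b\sqrt p).
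\end{equation}
We have $\norm{DE_0}\le2\norm X/n=O_*(n^{-1/2})$, and $P,Q$ are contractions. The product rule and \eqref{eq:transfer} give, successively for $j=1,2,3$,
\begin{equation}\label{eq:op}
\norm{DH_j}+\norm{D\Lambda_j}=O_*(\delta^{j-1}n^{-1/2}),\qquad\nu(H_j)+\nu(\Lambda_j)=O_*(\delta^j).
\end{equation}
Apply Lemma~\ref{lem:pisier} to $E_0$ with the seminorm $\norm{P\,\cdot}_F$ or $\norm{Q\,\cdot}_F$, choosing a projection of rank $d$. It shows that one of $\norm{H_1}_F$ and $\norm{\Lambda_1}_F$ is $O_*(\omega)$. Using $\norm{AB}_F\le\norm A\norm B_F$, we obtain, first for $j=2$ and then for $j=3$,
\begin{equation}\label{eq:frob}
\norm{T_j}_F+\norm{H_j}_F+\norm{\Lambda_j}_F=O_*(\delta^{j-1}\omega).
\end{equation}

\emph{Means.} For $A,B\in\Sy^p$ we have $\E\ip{E_0}A\ip{E_0}B=2\ip AB/n$. Hence $PE_0$ and $QE_0$ are uncorrelated, and $\E T_2=0$. It follows that $T_3=\Gamma(E_0,E_0,E_0)$ for a trilinear map $\Gamma$ that depends on $L$ but not on $n$. Now $E_0$ is the average of $n$ independent copies of the centered matrix $\xi=xx^T-I$, where $x\sim\mathcal N(0,I)$. Therefore
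\[
\E T_3=n^{-2}\,\E\,\Gamma(\xi,\xi,\xi).
\]
The bound \eqref{eq:frob}, applied at the sample size $n=p$, gives $\norm{\E\,\Gamma(\xi,\xi,\xi)}_F\le Cp^2\sqrt{d/p}$. Consequently $\norm{\E T_3}_F\le C\beta$ for every $n$.

\emph{Residual.} By construction,
\[
\Psi(\tilde H,\tilde\Lambda)-E_0=\E T_3+\sum_{i+j\ge4}\{H_i,\Lambda_j\}+\sum_{i+j+l\ge4}H_i\Lambda_jH_l,
\]
with all indices in $\{1,2,3\}$. Every product here has a factor of index at least $2$. Bound that factor by \eqref{eq:frob} and the others by \eqref{eq:op}. Since $\delta\le1$, each product has Frobenius norm $O_*(\delta^3\omega)$.
\end{proof}

\begin{thm}\label{thm:large}
Suppose that $n\ge C\big(p+(p^3d)^{1/4}\big)$ and $1\le t\le cn$. With probability at least $1-e^{-t}$, there is a pair $(\hS,\Lambda)$ satisfying the hypotheses of Lemma~\ref{lem:det}, and
\[
\norm{\hS-I}\le C\Bigg(\sqrt{\frac{p+t}n}+\frac{\sqrt{p^3d}}{n^2}\Bigg).
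\]
\end{thm}

\begin{proof}
Let $\mathcal A$ be the closed set of matrices $X$ for which
\[
\norm X\le C\sqrt n,\qquad\nu(\tilde H)+\nu(\tilde\Lambda)\le C\delta,\qquad\norm{\Psi(\tilde H,\tilde\Lambda)-E_0}_F\le C\beta.
\]
By Lemma~\ref{lem:approx} and Markov's inequality, $\P(\mathcal A)\ge1/2$ for a suitable $C$. By Gaussian isoperimetry \cite[Chapter~10]{BLM}, with probability at least $1-e^{-t}$ there is $X'\in\mathcal A$ with $\norm{X-X'}_F\le\sqrt{2t}$. On this event, \eqref{eq:a2} and $1\le t\le n$ give $\norm{S-X'X'^T/n}_F\le C\sqrt{t/n}$. From now on evaluate $\tilde H$ and $\tilde\Lambda$ at $X'$. Then $U=E-\Psi(\tilde H,\tilde\Lambda)$ satisfies
\[
\norm U_F\le\epsilon:=C\big(\beta+\sqrt{t/n}\big).
\]
The constants in the hypotheses can be chosen so that $\nu(\tilde H)+\nu(\tilde\Lambda)+2\epsilon\le\eta=1/15$.

On the ball $\norm Z_F\le2\epsilon$ in $\Sy^p$, consider the map
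\[
Z\longmapsto U-T(\tilde H+PZ,\tilde\Lambda+QZ)+T(\tilde H,\tilde\Lambda).
\]
All arguments of $T$ have operator norm at most $\eta$, so the map has Lipschitz constant at most $4\eta+3\eta^2<1/2$ in the Frobenius norm. It sends $0$ to $U$, so it maps the ball into itself and has a fixed point $Z$. The pair $H=\tilde H+PZ$, $\Lambda=\tilde\Lambda+QZ$ solves $\Psi(H,\Lambda)=E$. Since $\nu\le\norm\cdot_F$, both $\nu(H)$ and $\nu(\Lambda)$ are at most $\min(\eta,C\delta+2\epsilon)$. Take $\hS=I+H$.
\end{proof}

\subsection{Sample sizes proportional to the number of parameters}

When $n$ is smaller than $p$, the matrix $E$ is not small in operator norm and we need a different argument. For $\rho\ge1$ let
\[
\cY_\rho=\{\Sigma^{-1}-I:\ \Sigma\in\cM,\ \norm{\Sigma^{-1}-I}_F\le\rho\}.
\]
Inversion is a rational map of degree about $p$, so a direct degree count would put a factor $\log p$ into the metric entropy of $\cY_\rho$. We avoid it by approximating the inverse with maps whose degree does not depend on $p$.

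\begin{lem}\label{lem:inverse}
For $\rho\ge1$ and $0<\epsilon\le1$, every subset of $\cY_\rho$ that is $\epsilon$-separated in the Frobenius norm has at most $(2\rho/\epsilon)^{Cr}$ elements.
\end{lem}

\begin{proof}
Let $Y=(I+H)^{-1}-I\in\cY_\rho$, where $H\in L$ has eigenvalues $h_i>-1$. The eigenvalues of $Y$ are $y_i=-h_i/(1+h_i)$. For complex $z$ put
\[
g_H(z)=\Big(\det(I+zH^3),\ -H(I-H+H^2)\adj(I+zH^3)\Big).
\]
Then $g_H(1)=\det(I+H^3)\cdot(1,Y)$ is a positive multiple of the vector $(1,Y)\in\R\times\Sy^p$. For $h>-1$ we have $|h|(1+h)\le3(1-h+h^2)$. Hence, for $|z|\le2$,
\[
\frac{|1+zh_i^3|}{1+h_i^3}\le1+\frac{3|h_i|^3}{1+h_i^3}\le1+9y_i^2.
\]
The second component of $g_H(z)$ has eigenvalues $y_i(1+h_i^3)\prod_{j\ne i}(1+zh_j^3)$. Thus $|g_H(z)|\le e^{9\rho^2}|g_H(1)|$ for $|z|\le2$, where $|\cdot|$ is the Euclidean norm.

Let $f(H)$ be the sum of the coefficients of $z^0,\dots,z^m$ in $g_H(z)$. This is a polynomial map of degree at most $3m+3$ on $L\cong\R^r$, and Cauchy's estimates give
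\[
|f(H)-g_H(1)|\le2^{-m}e^{9\rho^2}|g_H(1)|.
\]
Put $\epsilon'=\epsilon/(1+\rho^2)$ and choose $m\le C(\rho^2+\log(1/\epsilon))$ with $2^{-m}e^{9\rho^2}\le\epsilon'/8$. The unit vector $f(H)/|f(H)|$ is then within $\epsilon'/4$ of the unit vector $u=\alpha(1,Y)$, where $\alpha=(1+\norm Y_F^2)^{-1/2}$.

If $u'=\alpha'(1,Y')$ comes from another $Y'\in\cY_\rho$, the identity $\alpha(Y-Y')=(\alpha Y-\alpha'Y')+(\alpha'-\alpha)Y'$ shows that $\norm{Y-Y'}_F\le(1+\rho^2)|u-u'|$. An $\epsilon$-separated subset of $\cY_\rho$ therefore yields as many $\epsilon'/2$-separated vectors $f(H)/|f(H)|$. By Lemma~\ref{lem:pack} their number is at most $(200(3m+3)/\epsilon')^{2r}\le(2\rho/\epsilon)^{Cr}$.
\end{proof}

\begin{thm}\label{thm:small}
If $n\ge Cr$ and $1\le t\le cn$, then with probability at least $1-2e^{-t}$ the likelihood is unimodal and $\norm{\hS-I}_F\le C\sqrt{(r+t)/n}$.
\end{thm}

\begin{proof}
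For $\Sigma\in\cM$ and $Y=\Sigma^{-1}-I$, formula \eqref{eq:der} gives
\[
\psi(\Sigma):=\ip{\nabla F(\Sigma)}{\Sigma-I}=\ip S{Y^2}+\ip EY.
\]
We show that $\psi$ is positive away from $I$ and that $F$ is strictly convex near $I$.

\emph{Uniform bounds.} Let $\eta,\theta\in(0,1)$ be small absolute constants, with $\theta$ chosen after $\eta$, and assume $r\le\theta n$. We claim that, outside an event of probability $Ce^{-\theta n}$, the following hold for all integers $j\ge0$:
\begin{align}
|\ip EY|&\le\eta(j+1)2^j,\quad|\ip E{Y^2}|\le\eta(j+1)4^j&&(Y\in\cY_{2^j}),\label{eq:u1}\\
|\ip E{(Y-Y')^2}|&\le\eta(j+1)&&(Y,Y'\in\cY_{2^j},\ \norm{Y-Y'}_F\le1),\label{eq:u2}\\
|\ip E{KAKAK}|&\le8\eta\norm A_F^2&&(K-I\in\cY_1,\ A\in L).\label{eq:u3}
\end{align}
Indeed, consider the four families $2^{-j}Y$, $4^{-j}Y^2$, $(Y-Y')^2$ and $KAKAK/8$, the last with $\norm A_F\le1$ and $j=0$. They lie in the Frobenius unit ball and depend on their arguments with an absolute Lipschitz constant. By Lemma~\ref{lem:inverse} they have $\epsilon$-nets of size $(2/\epsilon)^{Cr(j+1)}$. Lemma~\ref{lem:chain}(a) bounds each supremum by $C\sqrt\theta(j+1)$, with failure probability $e^{-\theta n(j+1)}$. A union bound proves the claim.

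For large $Y$ we bound $\ip S{Y^2}$ from below by a small-ball estimate, in the spirit of \cite{KM}. For $j\ge20$, let $\mathcal Z_j$ be a maximal $1$-separated subset of $\cY_{2^j}\setminus\cY_{2^{j-1}}$. If $\theta$ is small, then $|\mathcal Z_j|\le2^{Cr(j+1)}\le2^{jn/16}$. For $Y'\in\mathcal Z_j$, Lemma~\ref{lem:chain}(b) gives
\[
\P\big(\ip S{Y'^2}\le2^{3j/2}\big)\le(8e\,2^{-j/2})^{n/2}\le2^{-jn/8}.
\]
So, outside an event of probability $C2^{-n}$, we have $\ip S{Y'^2}>2^{3j/2}$ for all $j\ge20$ and $Y'\in\mathcal Z_j$. With suitable constants in the theorem, the two exceptional events have total probability at most $e^{-\theta n/2}\le e^{-t}$. We work outside them.

\emph{Away from $I$.} Let $2^{j-1}<\norm Y_F\le2^j$ with $j\ge20$, and take $Y'\in\mathcal Z_j$ within distance $1$ of $Y$. Since $S\succeq0$, we have $\ip S{Y^2}\ge\frac12\ip S{Y'^2}-\ip S{(Y-Y')^2}$. By \eqref{eq:u1} and \eqref{eq:u2},
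\[
\psi(\Sigma)\ge2^{3j/2-1}-(j+2)-(j+1)2^j\ge2^j\ge\norm Y_F.
\]
If $\norm Y_F\le2^{19}$, then \eqref{eq:u1} gives $\psi(\Sigma)\ge\norm Y_F^2-20\eta(2^{19}+4^{19})$. For $\eta$ small enough we conclude that
\begin{equation}\label{eq:psi}
\psi(\Sigma)\ge\norm Y_F/100\qquad\text{whenever }\norm Y_F\ge1/50.
\end{equation}
Let $\mathcal B=\{\Sigma\in\cM:\norm{\Sigma-I}_F\le1/40\}$. If $\norm Y_F<1/50$, then $\norm{\Sigma-I}_F<1/49$. So \eqref{eq:psi} applies outside $\mathcal B$, and every critical point lies in $\mathcal B$.

Along a ray $\Sigma_s=I+sH$ we have $\norm{\Sigma_s^{-1}-I}_F=s\norm{\frac{d}{ds}\log\Sigma_s}_F$. Outside $\mathcal B$, therefore,
\[
\frac d{ds}F(\Sigma_s)=\frac{\psi(\Sigma_s)}s\ge\frac1{100}\Big\lVert\frac d{ds}\log\Sigma_s\Big\rVert_F.
\]
Integration gives $F(\Sigma)\ge\min_{\mathcal B}F+(\norm{\log\Sigma}_F-1)/100$ on $\cM$. Thus the sublevel sets are compact, and a minimizer $\hS$ exists.

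\emph{Near $I$.} On $\mathcal B$ the eigenvalues of $K$ lie in $[40/41,40/39]$ and $K-I\in\cY_1$. By \eqref{eq:der} and \eqref{eq:u3}, for $A\in L$,
\[
\nabla^2F(\Sigma)[A,A]\ge\big(2(40/41)^3-(40/39)^2-16\eta\big)\norm A_F^2\ge\tfrac12\norm A_F^2.
\]
Hence $\hS$ is the only critical point. Moreover,
\[
\tfrac12\norm{\hS-I}_F^2\le\ip{\nabla F(\hS)-\nabla F(I)}{\hS-I}\le\ip E{\hS-I},
\]
so $\norm{\hS-I}_F\le2\norm{PE}_F$. Lemma~\ref{lem:chain}(a), applied to the unit ball of $L$, bounds this by $C\sqrt{(r+t)/n}$ with probability at least $1-e^{-t}$.
\end{proof}

\begin{rem}\label{rem:convex}
The proof also covers inequality constraints. Let $\mathcal C\subseteq\cM$ be convex and relatively closed, with $I\in\mathcal C$. A point that satisfies the first-order condition for minimizing $F$ on $\mathcal C$ has $\psi\le0$, and so lies in $\mathcal B$. On the same event there is thus exactly one such point. It is the MLE over $\mathcal C$ and obeys the same error bound.
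\end{rem}

\subsection{The global maximum and the region of concavity}

We can now strengthen \cite[Theorem~3.7]{ZUR}. The sample size drops from order $p^2$ to order at most $p^{5/4}$, and the failure probability becomes exponentially small.

\begin{cor}\label{cor:delta}
\begin{enumerate}
\item[(a)] If $n\ge C\big(p+(p^3d)^{1/4}\big)$, then with probability at least $1-e^{-cn}$ the MLE is unique and lies in $\Delta_{2S}$.
\item[(b)] Let $p\to\infty$, $r/p\to0$ and $n/p\to\gamma\in(1,\infty)$. Then $\P(\hS\in\Delta_{2S})$ tends to $1$ if $\gamma>6+4\sqrt2$, and to $0$ if $\gamma<6+4\sqrt2$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:det} and Theorem~\ref{thm:large} with $t=cn$. For (b), Theorem~\ref{thm:small} with $t=\sqrt n$ shows that $\norm{\hS-I}\to0$ in probability. Also $\lambda_{\min}(S)\to(1-\gamma^{-1/2})^2$ in probability \cite{Sil}. Hence $\lambda_{\min}(2S-\hS)\to2(1-\gamma^{-1/2})^2-1$, which has the sign of $\gamma-6-4\sqrt2$.
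\end{proof}

\section{Models that attain the threshold}\label{sec:lower}

In this section we show that neither the threshold $N$ nor the term $N^2/n^2$ in \eqref{eq:rate} can be improved. The examples are built on regression. Suppose that one variable is regressed on $q$ others whose covariance matrix is known. The estimate of its variance is the sum of a residual part, with mean about $1-q/n$, and an explained part, with mean $q/(n-q-1)$. The biases cancel only to first order and leave about $q^2/n^2$. We add up $k$ such biases and tie their sum to one further variance.

\begin{thm}\label{thm:lower}
Let $1\le r\le\binom{p+1}2$. In each of the following cases there is a linear model with at most $r$ parameters, with $\Sigma_*=I$, that has the stated property.
\begin{enumerate}
\item[(a)] If $n<\min(r,p)$, the likelihood is almost surely unbounded.
\item[(b)] If $\min(n,r)\ge p\ge1000$, then with probability at least $1-C/p$ every MLE satisfies
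\[
\hS_{11}-1\ge c\,\frac{N^2}{n^2}-C\sqrt{\frac pn}.
\]
If moreover $n\le cN$, then on this event no MLE lies in $\Delta_{2S}$.
\item[(c)] If $p\le n\le cN$, then with probability at least $1-C/p$ the likelihood has at least two local maxima.
\end{enumerate}
\end{thm}

Since $N\le\min(r,p^{5/4})$, the condition $p\le n\le cN$ forces $r\ge p$ and $p\ge c^{-4}$. So, for $c$ small, parts (a) and (c) show that for \emph{every} $n\le cN$ some model fails to be unimodal with probability at least $0.99$.

\begin{proof}
(a) Take the matrices $\big(\begin{smallmatrix}A&B\\B^T&I_n\end{smallmatrix}\big)\oplus I_{p-n-1}$ with $A\in\R$ and $B\in\R^{1\times n}$ free. Almost surely the $n$ regressors fit the first row of $X$ exactly, with some coefficient vector $B_0$. At $B=B_0$ and $A=\norm{B_0}_F^2+\epsilon$ we have $F=\log\epsilon+\text{const}$, which is unbounded below.

\smallskip
\emph{The model for (b) and (c).} Let $q=\lfloor p/100\rfloor$ and $k=\min\{q,\lfloor r/(2q)\rfloor\}$. Then $k\ge cr/p$, so $\sqrt k\,q^2\ge cN^2$. For a fixed $\lambda>0$, consider the positive definite matrices
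\[
\Sigma=(1+\lambda\tau)\oplus\begin{pmatrix}A&B\\B^T&I_q\end{pmatrix}\oplus I_{p-1-k-q},\qquad\tau=\tr A-k,
\]
with $A\in\Sy^k$ and $B\in\R^{k\times q}$ free. This is a linear model with at most $2kq\le r$ parameters. Since $S\succ0$ almost surely, $F$ has compact sublevel sets.

Use subscripts $y$ and $z$ for the blocks of sizes $k$ and $q$, and put
\[
s=S_{11},\qquad B_0=S_{yz}S_{zz}^{-1},\qquad\Omega_0=S_{yy}-S_{yz}S_{zz}^{-1}S_{zy}.
\]
Parametrize the model by $B$ and $\Omega=A-BB^T$, so that $\tau=\tr\Omega+\norm B_F^2-k$. The constraints are $\Omega\succ0$ and $\sigma:=1+\lambda\tau>0$. Up to an additive constant, which we drop,
\[
F=\Phi+\log\sigma+\frac s\sigma,\qquad\Phi=\sum_{i=1}^k\varphi(x_i)+\tr\big(\Omega^{-1}(B-B_0)S_{zz}(B-B_0)^T\big).
\]
Here $x_i$ are the eigenvalues of $\Omega^{-1}\Omega_0$ and $\varphi$ is as in \eqref{eq:KL}. The function $\Phi$ is nonnegative and vanishes at $(\Omega_0,B_0)$. Let $\tau_0$ be the value of $\tau$ there, and $b=\tau_0/\sqrt k$.

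\emph{The bias.} The variable $n\tr\Omega_0/a$ is $\chi^2_{k(n-q)}$. Given $V=W_{zz}^{-1}$, the rows of $B_0$ are independent $\mathcal N(0,V)$. The inverse Wishart moments \cite{vR} are
\[
\E\tr V=\frac q{n-q-1},\qquad\E\tr V^2=\frac{q(n-1)}{(n-q)(n-q-1)(n-q-3)},\qquad\Var\tr V=\frac{2\,\E\tr V^2}{n-q-1}.
\]
It follows that
\[
\E\tau_0=k\Big(a\,\frac{n-q}n+\frac q{n-q-1}-1\Big)\ge k\,\frac{q^2}{n^2}-k(1-a).
\]
Also $\Var\tr\Omega_0\le2k/n$ and $\Var\norm{B_0}_F^2=2k\,\E\tr V^2+k^2\Var\tr V\le Ck/n$. By \eqref{eq:a2} and Chebyshev's inequality, with probability at least $1-C/p$,
\begin{equation}\label{eq:b}
b\ge cN^2/n^2-2\sqrt{p/n},\qquad|s-1|\le2\sqrt{p/n}.
\end{equation}
The singular values of an $m\times n$ standard Gaussian matrix, $m\le n$, lie within $\sqrt m+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$ \cite[Theorem~II.13]{DS}. Take $m=1+k+q\le0.021n$ and $u=0.05\sqrt n$. We may then also assume that the leading $m\times m$ block of $S$ has its spectrum in $[\frac12,\frac32]$. The same is then true of $s$, $S_{yy}$, $S_{zz}$ and $\Omega_0$. Moreover $\norm{B_0}\le1$, and so $\tau_0\le3k/2$.

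\emph{The cost of removing the bias.} We claim that at every point of the model
\begin{equation}\label{eq:cost}
\tau_0-\tau\le7\sqrt{k\Phi}.
\end{equation}
We may assume $\tau\le\tau_0$, so that $\tr\Omega\le5k/2$. Since $(1-1/x)^2\le2\varphi(x)$ for $x\ge1$,
\[
\tr(\Omega_0-\Omega)\le\frac32\sum_i(1-1/x_i)_+\le\frac32\sqrt{2k\Phi}.
\]
Furthermore,
\[
\norm{B_0}_F^2-\norm B_F^2\le2\tr\big(B_0^T(B_0-B)\big)\le2\norm{\Omega^{1/2}B_0}_F\norm{\Omega^{-1/2}(B_0-B)}_F\le2\sqrt{5k\Phi}.
\]
The sum of these two inequalities gives \eqref{eq:cost}.

\smallskip
(b) Take $\lambda=1/(21\sqrt k)$. Since $b\ge-2$, the point $(\Omega_0,B_0)$ belongs to the model, with $\sigma_0=1+b/21\ge19/21$. Note that $\log\sigma+s/\sigma=\varphi(s/\sigma)+\text{const}$ and $0\le\varphi(x)\le(x-1)^2/x$. Comparing an MLE with $(\Omega_0,B_0)$, we find that at the MLE
\[
\Phi\le\varphi(s/\sigma_0)\le\frac{(s-\sigma_0)^2}{s\sigma_0}\le\frac94\Big(|s-1|+\frac{|b|}{21}\Big)^2.
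\]
By \eqref{eq:cost},
\[
21(\hS_{11}-1)=\tau/\sqrt k\ge b-|b|/2-11|s-1|,
\]
and \eqref{eq:b} gives the stated bound. If $n\le cN$ with $c$ small, then $\hS_{11}>3\ge2S_{11}$, so $\hS\notin\Delta_{2S}$.

\smallskip
(c) Take $\lambda=e^{2k}$. If $c$ is small, \eqref{eq:b} gives $b\ge25$. Put $M=\log(1+\lambda\tau_0/2)\ge2k$. On the hyperplane $\tau=\tau_0/2$, inequality \eqref{eq:cost} yields $F\ge b^2/196+M>M+3$. At $(\Omega_0,B_0)$, where $\tau=\tau_0$,
\[
F\le\log(1+\lambda\tau_0)+\tfrac32\le M+\log2+\tfrac32<M+3.
\]
At $(I,0)$, where $\tau=0$, we have $\Phi=\tr S_{yy}-k-\log\det\Omega_0\le2k$, so $F\le M+\frac32$. The compact set $\{F\le M+3\}$ thus misses the hyperplane and meets both of its sides. Minimizing $F$ on each side gives two local minima.
\end{proof}

\begin{rem}
The sample covariance matrix, which ignores the model, has error of order $\sqrt{p/n}$ in operator norm. When $r\asymp p^2$ and $p\le n\ll p^{4/3}$, the MLE in part (b) is worse than $S$ by an unbounded factor. For $n\ge Cp^{5/4}$ this happens although the likelihood is unimodal.
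\end{rem}

\section{Hill-climbing, tree models and correlation matrices}\label{sec:appl}

Suppose that the likelihood is unimodal. A sequence in $\cM$ along which $F$ does not increase stays in a compact set. If its limit points are critical, it converges to the MLE. So the choice of the initial point, and with it the condition number of $\Sigma_*$, has no effect on the limit.

Under the conditions of Theorem~\ref{thm:large} we also obtain a rate. At $\Sigma\in\cM$, Anderson's scoring direction \cite{And73} is the matrix $A\in L$ that minimizes $\norm{S-\Sigma-A}_\Sigma$. We damp the step as in the theory of self-concordant functions \cite{NN}.

\begin{prop}\label{prop:scoring}
Let $g=\norm A_\Sigma$ and $\Sigma^+=\Sigma+A/(32(1+2g))$. On the event of Theorem~\ref{thm:large}, for every $\Sigma\in\cM$ we have $\Sigma^+\in\cM$ and
\[
F(\Sigma)-F(\Sigma^+)\ge c\,\min\{1,F(\Sigma)-F(\hS)\}.
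\]
Hence, from any $\Sigma_0\in\cM$ and for $0<\epsilon\le\frac12$, the iteration reaches $F\le F(\hS)+\epsilon$ within $C\big(F(\Sigma_0)-F(\hS)+\log(1/\epsilon)\big)$ steps.
\end{prop}

\begin{proof}
For $B\in L$ we have $\ip{\nabla F(\Sigma)}B=-\tr(KAKB)$. So \eqref{eq:star} gives $\rho:=\norm{\Sigma-\hS}_\Sigma\le2g$, and $S\preceq2\hS\preceq2(1+2g)\Sigma$. Every $\Sigma'$ on the segment from $\Sigma$ to $\Sigma^+$ satisfies $\Sigma'\succeq\Sigma/2$. By \eqref{eq:der},
\[
\nabla^2F(\Sigma')[A,A]\le8(1+2g)\norm A_{\Sigma'}^2\le32(1+2g)g^2.
\]
Taylor's formula now gives $F(\Sigma)-F(\Sigma^+)\ge g^2/(64(1+2g))$. If $g\ge1/4$, this is at least a constant. If $g<1/4$, then $\rho<1/2$, and \eqref{eq:KL} together with $\varphi(x)\le(x-1)^2/x$ gives $F(\Sigma)-F(\hS)\le3\rho^2\le12g^2$.
\end{proof}

The two main examples of \cite{ZUR} need only a linear number of observations.

\begin{exmp}
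A Brownian motion tree model on $p$ leaves has $r\le2p-1$, and the Toeplitz model has $r=p$. For $n\ge Cp$, with probability at least $1-e^{-cn}$, the likelihood is unimodal and $\hS\in\Delta_{2S}$. The constants do not depend on the tree or on the branch lengths. By Remark~\ref{rem:convex}, the local maximum remains unique when the branch lengths are constrained to be nonnegative, even if some true lengths are zero.
\end{exmp}

\begin{exmp}
The model of all correlation matrices has $\binom p2$ parameters but codimension $p$, so $d\le p$. Theorem~\ref{thm:large}, Corollary~\ref{cor:delta}(a) and Proposition~\ref{prop:scoring} therefore apply as soon as $n\ge Cp$. The same holds for covariance matrices with at most $p$ prescribed zeros.
\end{exmp}

\section{Discussion}

We have shown that the likelihood of every correctly specified linear covariance model with at most $r$ parameters is unimodal with high probability once $n$ is a large multiple of $\min\{r,(p^3r)^{1/4}\}$, and that no smaller order suffices. For models of dimension or codimension $O(p)$, this confirms the linear sample size proposed in \cite{ZUR}. For general models it does not: when $p\ll n\ll p^{5/4}$, the region $\Delta_{2S}$ contains the true covariance matrix with high probability, as proved there, but may contain no global maximum.

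Our constants are not optimized, and apart from Corollary~\ref{cor:delta}(b) the results identify only orders of magnitude. The lower bounds concern the worst model of each size, and a given model may need fewer observations. It would be useful to know the exact constants for trees and for correlation matrices. Finally, the identity $\E T_2=0$ uses the fourth moments of the Gaussian distribution, so the exponent $5/4$ may change when the Gaussian likelihood is applied to other data.

\appendix

\section{Covering numbers and concentration inequalities}

The first lemma combines two standard devices, Dudley's random separation argument \cite{Dud} and Warren's theorem \cite{War}. The latter states that $s\ge m$ real polynomials of degree at most $D\ge1$ in $m$ variables realize at most $(4eDs/m)^m$ sign patterns in $\{-1,1\}^s$. Related covering bounds, which involve the ambient dimension, are given in \cite{ZK}.

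\begin{lem}\label{lem:pack}
Let $f$ be a polynomial map of degree at most $D\ge1$ from $\R^m$ to a Euclidean space, and let $0<\epsilon\le2$. An $\epsilon$-separated subset of $\{f(x)/|f(x)|:f(x)\ne0\}$ has at most $(100D/\epsilon)^{2m}$ elements.
\end{lem}

\begin{proof}
Let the subset have $M$ elements. We may assume $\log M>m$. A random hyperplane through the origin separates two given elements with probability at least $\epsilon/\pi$. Take $s=\lceil2\pi\epsilon^{-1}\log M\rceil$ independent hyperplanes, so that $m\le s\le9\epsilon^{-1}\log M$. Since $\binom M2e^{-s\epsilon/\pi}<1$, there is a choice that avoids all $M$ points and separates all pairs. If $g_i$ are the normal vectors, the polynomials $\ip{g_i}{f(\cdot)}$ realize at least $M$ sign patterns. With $y=M^{1/m}$, Warren's theorem gives $y\le100D\epsilon^{-1}\log y\le100D\epsilon^{-1}\sqrt y$.
\end{proof}

In the next two lemmas, $G$ is a standard Gaussian vector in the Euclidean space $\Sy^p$.

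\begin{lem}\label{lem:pisier}
Let $f:\R^{p\times n}\to\Sy^p$ be a polynomial map, $\mu$ a seminorm on $\Sy^p$, and $q\ge1$. Then
\[
\E\,\mu\big(f(X)-\E f(X)\big)^q\le(\pi/2)^q\ \E\norm{Df(X)}^q\ \E\,\mu(G)^q.
\]
\end{lem}

\begin{proof}
The Maurey--Pisier inequality \cite[Theorem~2.2]{Pis} states that $\E\,\phi(f(X)-\E f(X))\le\E\,\phi(\frac\pi2Df(X)X')$ for convex $\phi$, where $X'$ is an independent copy of $X$. Given $X$, the vector $Df(X)X'$ is centered Gaussian with covariance at most $\norm{Df(X)}^2$ times the identity. Adding a suitable independent centered Gaussian vector gives it the law of $\norm{Df(X)}\,G$. By Jensen's inequality, this does not decrease the expectation of $\phi=\mu^q$.
\end{proof}

\begin{lem}\label{lem:nu}
For every subspace $L$, the norm \eqref{eq:nu} satisfies $\nu(G)=O_*(\sqrt p)$.
\end{lem}

\begin{proof}
A symmetric matrix of rank at most $k$ can be written as $UV^T+VU^T$ with $U,V\in\R^{p\times k}$. Lemma~\ref{lem:pack}, applied to $f(U,V)=Q(UV^T+VU^T)$, shows that $\mathcal V_k$ has $\epsilon$-nets of size $(200/\epsilon)^{4kp}$. Dudley's entropy integral \cite[Chapter~13]{BLM} gives $\E\sup_{V\in\mathcal V_k}|\ip GV|\le C\sqrt{kp}$. Also $\E\norm G\le C\sqrt p$. Thus $\nu(G)$ is the maximum of $p+1$ functions of $G$, each $1$-Lipschitz and with mean at most $C\sqrt p$. By Gaussian concentration, $\P(\nu(G)>C\sqrt p+u)\le(p+1)e^{-u^2/2}$ for $u\ge0$, and the moment bounds follow.
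\end{proof}

The last lemma records two standard estimates for the Wishart distribution. As before, $\Sigma_*=I$ and $E=S-I$.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item[(a)] Let $m\ge1$, and let $\mathcal T$ be a subset of the Frobenius unit ball of $\Sy^p$ that has an $\epsilon$-net of size at most $(2/\epsilon)^m$ for every $0<\epsilon\le1$. For $t\ge0$, with probability at least $1-e^{-t}$,
\[
\sup_{A\in\mathcal T}|\ip EA|\le C\Big(\sqrt{\frac{m+t}n}+\frac{m+t}n\Big).
\]
\item[(b)] For nonzero $Y\in\Sy^p$ and $u>0$, we have $\P\big(\ip S{Y^2}\le u\norm Y_F^2\big)\le(2eu)^{n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:a2}, $|\ip EA|\le|\ip{E_0}A|+n^{-1/2}$ on $\mathcal T$, so it is enough to treat $E_0$. The tail bound for Gaussian quadratic forms \cite[Example~2.12]{BLM} gives
\[
\P\Big(|\ip{E_0}A|>2\norm A_F\big(\sqrt{x/n}+x/n\big)\Big)\le2e^{-x}.
\]
Starting from $0$, write each $A\in\mathcal T$ as the sum of the increments between its nearest points in the $2^{-i}$-nets, $i\ge1$. At level $i$ there are at most $2^{4im}$ increments, each of norm at most $3\cdot2^{-i}$. Apply the tail bound to each with $x=5im+t$, and sum over $i$.

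(b) Assume $\norm Y_F=1$, with eigenvalues $y_i$. For $v>0$,
\[
\E\exp\big(-\norm{YX}_F^2/(2v)\big)=\prod_i(1+y_i^2/v)^{-n/2}\le v^{n/2}.
\]
Markov's inequality gives $\P(\norm{YX}_F^2\le vn)\le(ev)^{n/2}$. Since $\ip S{Y^2}\ge\norm{YX}_F^2/(2n)$, it remains to take $v=2u$.
\end{proof}

\begin{thebibliography}{MBM18}

\bibitem[AZ21]{AZ} C.~Am\'endola and P.~Zwiernik. Likelihood geometry of correlation models. \emph{Le Matematiche} 76, 2021. arXiv:2012.03903.

\bibitem[And70]{And70} T.~W. Anderson. Estimation of covariance matrices which are linear combinations or whose inverses are linear combinations of given matrices. In \emph{Essays in Probability and Statistics}, 1--24. Univ. North Carolina Press, 1970.

\bibitem[And73]{And73} T.~W. Anderson. Asymptotically efficient estimation of covariance matrices with linear structure. \emph{Ann. Statist.} 1:135--141, 1973.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

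\bibitem[BW25]{BW} D.~Busbib and A.~Wiesel. The optimization landscape of Carath\'eodory decomposition of Toeplitz covariances. arXiv:2511.01605, 2025.

\bibitem[CDR07]{CDR} S.~Chaudhuri, M.~Drton and T.~S. Richardson. Estimation of a covariance matrix with zeros. \emph{Biometrika} 94:199--216, 2007.

\bibitem[CMR20]{CMR} J.~I. Coons, O.~Marigliano and M.~Ruddy. Maximum likelihood degree of the two-dimensional linear Gaussian covariance model. \emph{Algebr. Stat.} 11:107--123, 2020.

\bibitem[DS01]{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 317--366. North-Holland, 2001.

\bibitem[Dud78]{Dud} R.~M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.} 6:899--929, 1978.

\bibitem[Fel73]{Fel} J.~Felsenstein. Maximum-likelihood estimation of evolutionary trees from continuous characters. \emph{Amer. J. Hum. Genet.} 25:471--492, 1973.

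\bibitem[KM15]{KM} V.~Koltchinskii and S.~Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} 2015:12991--13008, 2015.

\bibitem[MBM18]{MBM} S.~Mei, Y.~Bai and A.~Montanari. The landscape of empirical risk for nonconvex losses. \emph{Ann. Statist.} 46:2747--2774, 2018.

\bibitem[NN94]{NN} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

\bibitem[NS48]{NS} J.~Neyman and E.~L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica} 16:1--32, 1948.

\bibitem[Pis86]{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer, 1986.

\bibitem[Sil85]{Sil} J.~W. Silverstein. The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.} 13:1364--1368, 1985.

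\bibitem[STZ20]{STZ} B.~Sturmfels, S.~Timme and P.~Zwiernik. Estimating linear covariance models with numerical nonlinear algebra. \emph{Algebr. Stat.} 11:31--52, 2020.

\bibitem[vR88]{vR} D.~von Rosen. Moments for the inverted Wishart distribution. \emph{Scand. J. Statist.} 15:97--109, 1988.

\bibitem[War68]{War} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133:167--178, 1968.

\bibitem[ZK23]{ZK} Y.~Zhang and J.~Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116, 2023.

\bibitem[ZUR17]{ZUR} P.~Zwiernik, C.~Uhler and D.~Richards. Maximum likelihood estimation for linear Gaussian covariance models. \emph{J. R. Stat. Soc. Ser. B} 79:1269--1292, 2017. Theorem numbers refer to arXiv:1408.5604.

\bibitem[Zwi23]{Zw} P.~Zwiernik. Entropic covariance models. arXiv:2306.03590, 2023.

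\end{thebibliography}

\end{document}
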